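\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defis}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of sectorial normalization]{A short proof of the sectorial normalization of one-resonant biholomorphisms}
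\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-degenerate $1$-resonant germs of biholomorphisms of $(\C^n,0)$ with Diophantine eigenvalues of modulus one. Chatal and Stolovitch proved that, under conditions on the leading resonant terms, such a germ is conjugate to a polynomial normal form above sectors in the resonant monomial. We give a short proof of their theorem. In logarithmic coordinates, a single contraction corrects a truncation of the formal conjugacy in all components at once. The proof allows sectors of any opening less than $2\pi/k$, and it shows that the conjugacies share one asymptotic expansion.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the normalization of a germ of biholomorphism
\[
z\longmapsto \Lambda z+O(\|z\|^2),\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_n),\qquad |\lambda_i|=1,
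\]
at the origin of $\C^n$. By the Poincar\'e--Dulac theorem \cite{Arn}, the only formal obstructions to linearization come from the resonances $\lambda^Q=\lambda_j$. We assume that they are all generated by one monomial $u=z^\beta$. Under a non-degeneracy condition due to Bracci and Zaitsev \cite{BZ}, the germ then has a polynomial normal form, which acts on $u$ as a parabolic map $u\mapsto u+Au^{k+1}+\cdots$. The normalizing series is in general divergent, and one looks for holomorphic conjugacies on domains where $u$ ranges over a sector.

For $n=1$ these conjugacies are given by the Fatou coordinates, and comparing them leads to the \'Ecalle--Voronin classification (see \cite{IY}). For vector fields, the parallel theory is due to Martinet and Ramis \cite{MR} in dimension two and to Stolovitch \cite{Sto96} in any dimension. For $1$-resonant maps, attracting basins were found in \cite{BZ}. Fatou coordinates on these basins, and in special cases complete linearizing coordinates, were constructed in \cite{BRZ,BRS,Rep}. Flower theorems for germs of a similar shape with $\Lambda=\id$ are proved in \cite{LR,Mor}.

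The sectorial normalization theorem for $1$-resonant maps is due to Chatal and Stolovitch \cite[Theorem 2.4]{CS}, and theirs is the only proof we know. They prepare the germ by a linearization on a monomial ideal \cite{Sto15} and an adaptation to maps of a theorem on vector fields \cite{Sto94}. They construct a formal conjugacy coefficient by coefficient, realize it on sectors by the Borel--Ritt theorem, and extend the flat remainder to $\C^{n+1}$ by a lemma of \cite{MR}. They then solve a nonlinear equation for the monomial and linear equations for $n-1$ coordinates, and obtain the last coordinate by extracting a root.

Our proof rests on one change of unknown: the coordinates that occur in $u$ are corrected multiplicatively, and the others additively. The corresponding derivations, $z_i\partial/\partial z_i$ and $\partial/\partial z_i$, preserve divisibility by the powers of $u$. This has two consequences. First, Taylor's formula shows that \emph{every} formal conjugacy tangent to the identity converges modulo each power of $u$, so no special one has to be constructed. Second, the nonlinear term of the conjugacy equation has Lipschitz constant $O(|u|^k)$, so the monomial needs neither its own variable nor its own equation. The only results of normal form theory that we use without proof are the Poincar\'e--Dulac theorem and P\"oschel's invariant manifold theorem \cite{Pos}. The latter is applied only on the hyperplanes that make up $\{u=0\}$.

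Several ingredients are borrowed. The formal reduction is that of \cite{BZ,CS}. P\"oschel's theorem was used to straighten these hyperplanes in \cite{BRS}, and was extended to eliminate further terms in \cite{Rep}. The variable $u^{-k}$, summation along orbits and norms with polynomial weights are classical, and all appear in \cite{CS}. Almost invariant functions like those in Lemma~\ref{stability} appear in \cite{BRS} and \cite[Section 5]{CS}. Correcting an approximate solution of high order by a contraction is a standard method; see for instance \cite{Ste,Hak}. The classification and Gevrey theorems of \cite{CS} are separate results, which we do not reprove.

\section{Main results}

Let $\lambda\in\C^n$ with $|\lambda_i|=1$ for all $i$, and let $\beta=(\beta_1,\dots,\beta_m,0,\dots,0)\in\N^n$ with $m\geq1$ and $\beta_1,\dots,\beta_m\geq1$. We put $u=z^\beta$ and write $E_1,\dots,E_n$ for the standard basis of $\N^n$.

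\begin{defis}\label{dio}
The vector $\lambda$ is \emph{$1$-resonant} with respect to $\beta$ if $\lambda^\beta=1$ and each relation $\lambda^Q=\lambda_j$ with $Q\in\N^n$, $|Q|\geq2$, has $Q\in E_j+\N\beta$. It is \emph{Diophantine} with respect to $(z^\beta)$ if, for some $C>0$ and $\tau\geq0$,
\[
|\lambda^Q-\lambda_j|\geq C|Q|^{-\tau}\qquad(1\leq j\leq n)
\]
whenever $|Q|\geq2$ and $u$ does not divide $z^Q$.
\end{defis}

Let $\tilde F$ be a holomorphic germ fixing $0$ whose linear part $\Lambda=\diag(\lambda_i)$ is $1$-resonant. By the Poincar\'e--Dulac theorem, a formal map tangent to the identity conjugates $\tilde F$ to
\begin{equation}\label{PD}
\hat G(z)=\big(z_i(\lambda_i+\hat P_i(u))\big)_{1\leq i\leq n},\qquad \hat P_i\in u\,\C[[u]].
\end{equation}
Let $k$ be the least order of $\hat P_1,\dots,\hat P_m$, and let $a_i$ be the coefficient of $u^k$ in $\hat P_i$ for $i\leq m$. As in \cite{BZ}, the germ is \emph{non-degenerate} if $k<\infty$ and
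\[
A:=\sum_{i=1}^m\frac{\beta_ia_i}{\lambda_i}\neq0 .
\]
Rescaling $z_1$ multiplies $A$ and all coefficients of $u^k$ by a common factor, which can be any nonzero number. So we may and do assume that $A=-1/k$.

\begin{thm}[Sectorial normalization]\label{main}
Let $\lambda$ be $1$-resonant and Diophantine as above, and let $\tilde F$ be non-degenerate.
\begin{enumerate}
\item[(i)] A formal map tangent to the identity conjugates $\tilde F$ to
\begin{equation}\label{nf}
NF(z)=\big(z_i(\lambda_i+P_i(u))\big)_{1\leq i\leq n},
\end{equation}
where $P_i=a_iu^k+b_iu^{2k}$ for $i\leq m$, and $P_i$ is a polynomial of degree at most $2k$ with $P_i(0)=0$ for $i>m$.

\item[(ii)] A holomorphic map tangent to the identity conjugates $\tilde F$ to a germ
\begin{equation}\label{prepared}
F=NF+u^{3k+2}R,\qquad R\ \text{holomorphic}.
\end{equation}

\item[(iii)] Let $a_i$ denote the coefficient of $u^k$ in $P_i$ also for $i>m$, and suppose that
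\begin{gather}
\ord_0P_i\geq k\qquad(m<i\leq n),\tag{$H_0$}\label{H0}\\
\nu_i:=\Re\frac{a_i}{\lambda_iA}\geq0\qquad(1\leq i\leq n).\tag{$H_1$}\label{H1}
\end{gather}
Let $F$ be any germ of the form \eqref{prepared}, and let $\frac\pi2<\theta<\pi$. There are $r,\rho>0$ such that each of the $2k$ domains
\[
\DD_j=\Big\{z:\ \max_i|z_i|<\rho,\ \ 0<|u|<r,\ \ \Big|\arg u-\frac{j\pi}k\Big|<\frac\theta k\Big\},\qquad 0\leq j<2k,
\]
carries a biholomorphism $\Psi_j$ onto its image, which extends holomorphically to $\DD_j\cup F(\DD_j)$ and satisfies
\[
\Psi_j\circ F=NF\circ\Psi_j\quad\text{on }\DD_j .
\]
Moreover, given any formal conjugacy $\hat\Phi$ from $F$ to $NF$ tangent to the identity, the $\Psi_j$ can all be chosen asymptotic to $\hat\Phi$ along $\{u=0\}$.
\end{enumerate}
\end{thm}

The last assertion means the following. For each $N$ there is a map $\Phi_N$, holomorphic near the closed polydisc of radius $\rho$, such that $u^N$ divides $\hat\Phi-\Phi_N$ and $\Psi_j-\Phi_N=O(|u|^N)$ uniformly on $\DD_j$ as $u\to0$.

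\begin{rem}
This contains \cite[Theorem 2.4]{CS}. There one has $\nu_i>0$, and the sectors correspond to $\theta=\alpha-k\epsilon\in(\frac\pi2,\frac{3\pi}4)$.
\end{rem}

\subsection{Notations}
We use the norm $\|z\|=\max|z_i|$ and the polydiscs $\D^n_\rho=\{\|z\|<\rho\}$. The rings of convergent and formal power series in $z$ are $\OO$ and $\hO$. We set
\[
v=z_1\cdots z_m,\qquad Z_i=\{z_i=0\},\qquad Z=Z_1\cup\dots\cup Z_m=\{u=0\}.
\]
A series is divisible by $v$ if and only if it vanishes on $Z_1,\dots,Z_m$.

The additive group $\C^n$ acts on $\C^n$ by
\[
z\oplus\xi=(z_1e^{\xi_1},\dots,z_me^{\xi_m},\ z_{m+1}+\xi_{m+1},\dots,z_n+\xi_n).
\]
This multiplies $u$ by $e^{\langle\beta,\xi\rangle}$ and $v$ by $e^{\xi_1+\dots+\xi_m}$. Also $\Lambda(z\oplus\xi)=\Lambda z\oplus M\xi$, where $M=\diag(1,\dots,1,\lambda_{m+1},\dots,\lambda_n)$ is an isometry. Put $\partial_i=z_i\,\partial/\partial z_i$ for $i\leq m$ and $\partial_i=\partial/\partial z_i$ for $i>m$. These derivations preserve the ideals generated by $u^N$ and by $v^N$, and Taylor's formula reads
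\begin{equation}\label{taylor}
h(z\oplus\xi)=\sum_{\gamma\in\N^n}\frac{\xi^\gamma}{\gamma!}\,\partial^\gamma h(z).
\end{equation}

We write $\Lambda\oplus f$ for the map $z\mapsto\Lambda z\oplus f(z)$. If $F=\Lambda\oplus f$, $G=\Lambda\oplus g$ and $\Psi=\id\oplus\chi$, then $\Psi\circ F=\Lambda\oplus(f+\chi\circ F)$ and $G\circ\Psi=\Lambda\oplus(M\chi+g\circ\Psi)$. Hence
\begin{equation}\label{defect}
G\circ\Psi=(\Psi\circ F)\oplus\EE(\chi),\qquad \EE(\chi):=M\chi-\chi\circ F+g(z\oplus\chi)-f .
\end{equation}
The equation to be solved is therefore $\EE(\chi)=0$.

\section{Preparation}

We begin with the formal reduction, which is \cite[Theorem 3.6]{BZ} together with \cite[Lemma 3.1]{CS}. One computation gives both.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $l\geq1$, $y\in\C^n$ and $T(z)=(z_i(1+y_iu^l))_i$. The map $T\circ\hat G\circ T^{-1}$ commutes with $\Lambda$, so it has the form \eqref{PD} with new series $\hat P_i^*$. Since $u\circ\hat G=u+Au^{k+1}+\cdots$,
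\begin{equation}\label{step}
\begin{split}
\lambda_i+\hat P_i^*(u\circ T)&=(\lambda_i+\hat P_i(u))\,\frac{1+y_i(u\circ\hat G)^l}{1+y_iu^l}\\
&=\lambda_i+\hat P_i(u)+lA\lambda_iy_iu^{k+l}+O(u^{k+l+1}).
\end{split}
\end{equation}
Now $u\circ T=u+\langle\beta,y\rangle u^{l+1}+\cdots$, so for $i\leq m$
\[
\hat P_i^*-\hat P_i=\big(lA\lambda_iy_i-ka_i\langle\beta,y\rangle\big)u^{k+l}+O(u^{k+l+1}).
\]
For $l\neq k$, these $m$ coefficients form an invertible linear function of $(y_1,\dots,y_m)$. Indeed, if they vanish, their sum with weights $\beta_i/\lambda_i$ gives $(l-k)A\langle\beta,y\rangle=0$, and then $y_1=\dots=y_m=0$. Taking successively all $l\neq k$, we reduce $\hat P_i$ to $a_iu^k+b_iu^{2k}$ for $i\leq m$.

Next take $y_1=\dots=y_m=0$, which leaves $u$ and $\hat P_1,\dots,\hat P_m$ unchanged. By \eqref{step}, the values $l=k+1,k+2,\dots$ remove all terms of degree greater than $2k$ from the other $\hat P_i$. Both infinite compositions converge formally, since $l\to\infty$.
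\end{proof}

\begin{rem}\label{exists}
Under \eqref{H0}, this procedure applied to any germ \eqref{prepared} returns $NF$ itself. The Poincar\'e--Dulac reduction keeps the terms of degree at most $2k|\beta|+1$, so only values $l>k$ are needed. By \eqref{step}, these do not change the $\hat P_i$ modulo $u^{2k+1}$. Thus a formal conjugacy $\hat\Phi$ as in (iii) always exists.
\end{rem}

The Diophantine condition enters through the next two statements. The first is the Diophantine case of P\"oschel's theorem.

\begin{thm}[P\"oschel \cite{Pos}]\label{poschel}
Let $F$ be a holomorphic germ of $(\C^n,0)$ with linear part $\Lambda$, and let $V$ be a coordinate subspace. Suppose that $|\lambda^Q-\lambda_j|\geq C|Q|^{-\tau}$ for $1\leq j\leq n$ and all monomials $z^Q$, $|Q|\geq2$, in the coordinates of $V$. Then there is a holomorphic germ $\varphi:(V,0)\to(\C^n,0)$, tangent to the inclusion, with $F\circ\varphi=\varphi\circ\Lambda|_V$.
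\end{thm}

This applies to $V=Z_i$ for each $i\leq m$. The map $\varphi$ is also the only \emph{formal} solution tangent to the inclusion, because the equation expresses $(\lambda^Q-\lambda_j)\varphi_{j,Q}$ in terms of coefficients of lower degree.

Given a polydisc $\Delta$ centered at $0$, let $\RR_N=\OO(\Delta)+v^N\hO$. A series lies in $\RR_N$ exactly when the sum of its terms not divisible by $v^N$ converges on $\Delta$. The ring $\RR_N$ is stable under the $\partial_i$ and under composition with $\Lambda$.

\begin{lemma}\label{division}
Let $\mu\in\{1,\lambda_1,\dots,\lambda_n\}$ and $h\in\hO$. If $h\circ\Lambda-\mu h\in\RR_N$, then $h\in\RR_N$. Furthermore, $\lambda^Q\neq1$ if $Q\neq0$ and $v$ does not divide $z^Q$.
\end{lemma}

\begin{proof}
We have $|\lambda^Q-1|=|\lambda^{Q+E_1}-\lambda_1|$. So $\lambda^Q=1$ forces $Q\in\N\beta$, which gives the last claim. By $1$-resonance, $\lambda^Q=\mu$ holds for only finitely many monomials $z^Q$ not divisible by $v^N$.

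Subtracting from $Q$ the largest possible multiple of $\beta$ does not change $\lambda^Q$. The resulting exponent either has length at most $1$ or is covered by Definition~\ref{dio}. Hence all nonzero numbers $|\lambda^Q-\mu|$ are at least $c(1+|Q|)^{-\tau}$, with $c>0$. Dividing Taylor coefficients by them preserves convergence on $\Delta$.
\end{proof}

The normal form can be written $NF=\Lambda\oplus g$ with $g\in u\,\OO^n$, namely
\begin{equation}\label{g}
g_i=\log\big(1+P_i(u)/\lambda_i\big)\quad(i\leq m),\qquad g_i=z_iP_i(u)\quad(i>m).
\end{equation}
We now bring $\tilde F$ to a similar shape.

\begin{lemma}\label{adapted}
A holomorphic map tangent to the identity conjugates $\tilde F$ to a germ $\Lambda\oplus f$ with $f\in v\,\OO^n$.
\end{lemma}

\begin{proof}
By (i), $\tilde F\circ\hat\varphi=\hat\varphi\circ NF$ for a formal $\hat\varphi$ tangent to the identity. For $i\leq m$ we have $NF=\Lambda$ on $Z_i$, so $\hat\varphi|_{Z_i}$ converges by Theorem~\ref{poschel} and formal uniqueness. Deleting from $\hat\varphi$ its nonlinear terms divisible by $v$ therefore leaves a convergent map $\varphi$, and $F=\varphi^{-1}\circ\tilde F\circ\varphi$ equals $\Lambda$ on $Z$. Thus $F-\Lambda$ is divisible by $v$ and has order at least $2$. It follows that $F=\Lambda\oplus f$ with $f(0)=0$ and with $f_i\in v\,\OO$ for $i>m$.

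Put $\psi_i=0$ for $i>m$. For $i\leq m$ put $\psi_i=\sum f_{i,Q}z^Q/(1-\lambda^Q)$, summed over the nonconstant monomials not divisible by $v$. These series converge by Lemma~\ref{division}. The new coordinates $w=z\oplus\psi(z)$ satisfy
\[
w\circ F=\Lambda w\oplus(f+\psi\circ F-\psi).
\]
Modulo $v$, the last bracket equals $f+\psi\circ\Lambda-\psi$, which is $0$. Since $v(w)/v(z)$ is a unit, the lemma follows.
\end{proof}

\begin{prop}\label{truncation}
Let $F=\Lambda\oplus f$ and $G=\Lambda\oplus g$ with $f,g\in v\,\OO^n$ holomorphic on a polydisc $\Delta$. Let $\hat\Phi$ be a formal map tangent to the identity with $\hat\Phi\circ F=G\circ\hat\Phi$. Then $\hat\Phi=\id\oplus\hat\chi$ with $\hat\chi\in v\,\hO^n$. For every $N$, the sum $\chi_N$ of the terms of $\hat\chi$ not divisible by $u^N$ converges on $\Delta$, and $\EE(\chi_N)\in u^N\OO^n$.
\end{prop}

\begin{proof}
On $Z_i$, $i\leq m$, both $\hat\Phi$ and the inclusion solve $G\circ\varphi=\varphi\circ\Lambda$, so they agree. As in the preceding proof, $\hat\Phi=\id\oplus\hat\chi$ with $\hat\chi(0)=0$ and $\hat\chi_i\in v\,\hO$ for $i>m$. The series $\EE(\hat\chi)$ has no constant term, so it vanishes by \eqref{defect}. By \eqref{taylor}, this means that
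\begin{equation}\label{formal}
\hat\chi\circ\Lambda-M\hat\chi=-f+\sum_{\gamma}\frac{\hat\chi^\gamma}{\gamma!}\,\partial^\gamma g-\sum_{\gamma\neq0}\frac{f^\gamma}{\gamma!}\,(\partial^\gamma\hat\chi)\circ\Lambda .
\end{equation}
The right side is divisible by $v$. The last claim of Lemma~\ref{division} then gives $\hat\chi_i\in v\,\hO$ for $i\leq m$ too.

We show by induction that $\hat\chi\in\RR_N^n$, the case $N=0$ being trivial. In \eqref{formal}, the terms with $|\gamma|>N$ are divisible by $v^{N+1}$. Each of the finitely many other terms on the right is a product of a factor with entries in $v\,\OO(\Delta)$, namely $f$, $\partial^\gamma g$ or $f^\gamma$, and a factor with entries in $\RR_N$. So the right side lies in $\RR_{N+1}^n$, and Lemma~\ref{division} gives $\hat\chi\in\RR_{N+1}^n$.

Since $u^N$ divides a power of $v$, the series $\chi_N$ converges on $\Delta$. Finally, \eqref{taylor} shows that $\EE(\chi_N)\equiv\EE(\hat\chi)=0$ modulo $u^N$.
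\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Proposition~\ref{truncation} to the germ $F$ of Lemma~\ref{adapted} and to $G=NF$, and let $\Phi=\id\oplus\chi_{3k+2}$. By \eqref{defect}, $u^{3k+2}$ divides $\Phi\circ F-NF\circ\Phi$. Since $(u\circ\Phi)/u$ is a unit, $\Phi\circ F\circ\Phi^{-1}$ has the form \eqref{prepared}.
\end{proof}

\section{Sectorial normalization}

From now on \eqref{H0} and \eqref{H1} hold, $F$ has the form \eqref{prepared}, $G=NF$, and $\hat\Phi$ is a formal conjugacy tangent to the identity (Remark~\ref{exists}). Put $U=u^{-k}$ and $c_i=-a_i/\lambda_i$, so that $\Re c_i=\nu_i/k\geq0$ and $\sum\beta_ic_i=1/k$. Then
\begin{equation}\label{shape}
\begin{gathered}
F=\Lambda\oplus f,\qquad G=\Lambda\oplus g,\qquad f,g\in u^k\OO^n,\\
U\circ F=U+1+O(u),\qquad F_i=\lambda_iz_i\Big(\frac{U\circ F}{U}\Big)^{-c_i}+O(u^{k+1}),
\end{gathered}
\end{equation}
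where $O(u^j)$ stands for an element of $u^j\OO$. The first line follows from \eqref{prepared}, \eqref{g} and \eqref{H0}. For $i\leq m$ we have $f_i=-c_iu^k+O(u^{k+1})$, so
\[
(U\circ F)/U=e^{-k\langle\beta,f\rangle}=1+u^k+O(u^{k+1}).
\]
The second line follows, since $F_i=\lambda_iz_i(1-c_iu^k)+O(u^{k+1})$ for all $i$.

Let $\chi_N$ be given by Proposition~\ref{truncation}. Fix $\sigma\in(0,\frac12]$ so small that, on a neighborhood of $\overline{\D^n_{2\sigma}}$, the maps $F,G$ are injective and $f$, $g$, all the $\chi_N$ and the remainders in \eqref{shape} are holomorphic. The derivative of $g(z\oplus\xi)$ with respect to $\xi_i$ is $(\partial_ig)(z\oplus\xi)$, and $u^k$ divides $\partial_ig$. Hence there is $L\geq1$ such that
\begin{equation}\label{lip}
\|g(z\oplus\xi)-g(z\oplus\xi')\|\leq L\,|u(z)|^k\,\|\xi-\xi'\|\qquad\text{for }\|z\|,\|\xi\|,\|\xi'\|\leq\sigma .
\end{equation}

\subsection{Stability under iteration}
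Fix $\theta\in(\frac\pi2,\pi)$. We treat the $k$ domains $\DD_j$ with $j$ even together. Their union is
\[
\DD(\theta,r,\rho)=\{z\in\D^n_\rho:\ 0<|u|<r,\ |\arg U|<\theta\}.
\]
To measure time along orbits we use
\[
t=2\Re U+\frac3{\sin\theta}\,|\Im U|,\qquad K=2+\frac3{\sin\theta}.
\]
As a function of $U$, $t$ is $K$-Lipschitz, increases by $2$ under $U\mapsto U+1$, and is nonpositive on $\R_-=(-\infty,0]$. Also $|\Im U|\geq|U|\sin\theta$ when $\frac\pi2\leq|\arg U|\leq\theta$. Therefore
\begin{equation}\label{t}
t\leq K\dist(U,\R_-)\leq K|U|,\qquad\text{and}\qquad t\geq|U|\ \text{ if }|\arg U|\leq\theta .
\end{equation}

\begin{lemma}\label{stability}
There is $\rho>0$ such that, for all small $r$, the forward orbits of the points of $\DD(\theta,r,\rho)$ stay in $\D^n_\sigma\setminus Z$. On the open, forward invariant set $\Omega_r=\bigcup_{p\geq0}F^p(\DD(\theta,r,\rho))$ we have
\begin{equation}\label{time}
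t\geq r^{-k},\qquad t\circ F\geq t+1,\qquad |u|^k\leq K/t .
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\DD(\theta,r,\rho)$ with $\rho\leq\sigma$. Write $u_q,U_q,t_q$ for the values of $u,U,t$ at $z^{(q)}=F^q(z)$, and put $T=|U_0|>r^{-k}$. The orbit avoids $Z$ because $u\circ F=ue^{\langle\beta,f\rangle}$. Suppose that $\|z^{(q)}\|<\sigma$ and $t_q\geq T+q$ for all $q<p$. This holds for $p=1$ by \eqref{t}, and we prove both inequalities for $q=p$.

For $q<p$ we have $|u_q|^k\leq K/(T+q)\leq Kr^k$. If $r$ is small, \eqref{shape} gives $|U_{q+1}-U_q-1|\leq1/K$. Hence $t_{q+1}\geq t_q+1$ and $|U_{q+1}-U_q|\leq2$. In particular $t_p\geq T+p$, and
\[
(T+q)/K\leq\dist(U_q,\R_-)\leq|U_q|\leq2(T+q)\qquad(q\leq p).
\]
Since $\Re c_i\geq0$, the principal powers satisfy
\begin{equation}\label{ratio}
\big|U_q^{c_i}/U_p^{c_i}\big|\leq(2K)^{\Re c_i}e^{2\pi|\Im c_i|}\qquad(q\leq p).
\end{equation}
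If $r^{-k}>2K$, the segments $[U_q,U_{q+1}]$ avoid $\R_-$, and \eqref{shape} reads
\[
z_i^{(q+1)}=\lambda_i\,\frac{U_q^{c_i}}{U_{q+1}^{c_i}}\,z_i^{(q)}+\varepsilon_{i,q},\qquad|\varepsilon_{i,q}|\leq C_1(T+q)^{-1-1/k}.
\]
The products of the multipliers telescope, so
\[
z_i^{(p)}=\lambda_i^p\,\frac{U_0^{c_i}}{U_p^{c_i}}\,z_i+\sum_{q<p}\lambda_i^{p-1-q}\,\frac{U_{q+1}^{c_i}}{U_p^{c_i}}\,\varepsilon_{i,q}.
\]
By \eqref{ratio}, $\|z^{(p)}\|\leq C_2(\rho+T^{-1/k})\leq C_2(\rho+r)$, where $C_2$ does not depend on $z,p,r,\rho$. This is less than $\sigma$ when $\rho$ and $r$ are small. The induction is complete, and it has also established \eqref{time}.
\end{proof}

\subsection{Solution of the functional equation}
We keep the radius $\rho$ of Lemma~\ref{stability}. The point of the next proof is that $K$ and $L$ do not depend on the order of truncation.

\begin{prop}\label{solution}
For small $r$, the equation $\EE(\chi)=0$ has a holomorphic solution $\chi:\Omega_r\to\C^n$ such that, for every $j$, $\chi-\chi_j=O(|u|^j)$ uniformly on $\DD(\theta,r,\rho)$ as $u\to0$.
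\end{prop}

\begin{proof}
Fix an integer $s\geq4KL$ and put $N=k(s+1)+1$. Since $f$ and $\chi_N$ vanish on $Z$, the map $\EE(\chi_N)$ is holomorphic near the compact set $Z\cap\overline{\D^n_\sigma}$. It is divisible by $u^N$ at the origin. By the identity theorem for its derivatives on each $Z_i$, it is divisible by $u^N$ near the whole of that set. On $\Omega_r$ we have $|u|^k\leq Kr^k$ and $|u|^N\leq K^{s+1}|u|\,t^{-s-1}$. So for all small $r$,
\begin{equation}\label{small}
t\geq s,\qquad\|\chi_N\|+t^{-s}\leq\sigma,\qquad\|\EE(\chi_N)\|\leq t^{-s-1}\qquad\text{on }\Omega_r .
\end{equation}

\textbf{The contraction.} Let $B$ be the closed unit ball in the Banach space of holomorphic maps $\xi:\Omega_r\to\C^n$ with finite norm $|\xi|_s=\sup t^s\|\xi\|$. For $\xi\in B$, the equation $\EE(\chi_N+\xi)=0$ reads
\begin{equation}\label{eqxi}
\xi\circ F-M\xi=h(\xi),\qquad h(\xi):=\EE(\chi_N)+g\big(z\oplus(\chi_N+\xi)\big)-g(z\oplus\chi_N).
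\end{equation}
By \eqref{lip}, \eqref{time} and \eqref{small}, for $\xi,\xi'\in B$ we have
\begin{gather*}
\|h(0)\|\leq t^{-s-1},\qquad\|h(\xi)-h(\xi')\|\leq KL\,|\xi-\xi'|_s\,t^{-s-1},\\
\sum_{p\geq0}(t\circ F^p)^{-s-1}\leq\sum_{p\geq0}(t+p)^{-s-1}\leq t^{-s-1}+\frac{t^{-s}}s\leq\frac2s\,t^{-s}.
\end{gather*}
Since $M$ is an isometry, the series
\[
\TT(\xi)=-\sum_{p\geq0}M^{-p-1}\,h(\xi)\circ F^p
\]
converges uniformly on $\Omega_r$. Moreover $|\TT(0)|_s\leq2/s\leq\frac12$, and $\TT$ has Lipschitz constant at most $2KL/s\leq\frac12$. So $\TT$ maps $B$ into itself and has exactly one fixed point there. By telescoping, and because $\xi\circ F^p\to0$, equation \eqref{eqxi} is equivalent to $\xi=\TT(\xi)$. Thus, for each small $r$, there is exactly one holomorphic solution of $\EE(\chi)=0$ on $\Omega_r$ with $\|\chi-\chi_N\|\leq t^{-s}$.

\textbf{The asymptotic expansion.} Let $s'>s$ and $N'=k(s'+1)+1$, and let $\chi'$ be the corresponding solution on $\Omega_{r'}$, with $r'\leq r$. Since $u^N$ divides $\chi_{N'}-\chi_N$, after decreasing $r'$ we have
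\[
\|\chi'-\chi_N\|\leq t^{-s'}+\|\chi_{N'}-\chi_N\|\leq t^{-s}\qquad\text{on }\Omega_{r'}.
\]
By uniqueness, $\chi'=\chi$ on $\Omega_{r'}$. Hence $\|\chi-\chi_{N'}\|\leq t^{-s'}\leq|u|^{ks'}$ on $\DD(\theta,r',\rho)$, by \eqref{t}. If $ks'\geq j$, then $u^j$ divides $\chi_{N'}-\chi_j$, and the claim follows.
\end{proof}

\subsection{Sectorial conjugacy}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Choose $\theta'\in(\theta,\pi)$. Lemma~\ref{stability} and Proposition~\ref{solution}, applied with $\theta'$, give $\rho>0$ and a solution $\chi$ which is defined on $\DD'=\DD(\theta',2r,2\rho)$ for all small $r$. Put $\Psi=\id\oplus\chi$ and $\DD=\DD(\theta,r,\rho)$. By \eqref{defect}, $\Psi\circ F=G\circ\Psi$. By Proposition~\ref{solution}, $\Psi$ is asymptotic to $\hat\Phi$, with $\Phi_N=\id\oplus\chi_N$.

Since $u(z\oplus\xi)=u(z)e^{\langle\beta,\xi\rangle}$, there is $d>0$, independent of $r$, such that $z\oplus\xi\in\DD'$ whenever $z\in\DD$ and $\|\xi\|<d$. Both $f$ and $\chi$ tend uniformly to $0$ with $u$. We take $r$ so small that $\|f\|<d$ and $\|\chi\|\leq d/4$ on $\DD'$. Then $F(\DD)\subset\DD'$, because $\Lambda$ preserves $\DD$.

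\textbf{Injectivity.} Suppose that $\Psi(z)=\Psi(z')$ with $z,z'\in\DD$. Then $z'=z\oplus\eta$, where $\eta=\chi(z)-\chi(z')$ has norm at most $d/2$. On the ball $\|\xi\|<d$, the holomorphic map $\xi\mapsto\chi(z)-\chi(z\oplus\xi)$ is bounded by $d/2$, vanishes at $0$ and fixes $\eta$. The Schwarz lemma gives $\|\eta\|\leq\frac12\|\eta\|$, so $z'=z$. Hence $\Psi$ is a biholomorphism of $\DD$ onto its image. Its restrictions are the required maps $\Psi_j$ for even $j$.

\textbf{The odd sectors.} Replace $(F,G,\Lambda,U)$ by $(F^{-1},G^{-1},\Lambda^{-1},-U)$. The eigenvalues $\lambda_i^{-1}=\bar\lambda_i$ still satisfy Definition~\ref{dio}, and $\hat\Phi$ is still a formal conjugacy. We have $F^{-1}=\Lambda^{-1}\oplus(-M^{-1}f\circ F^{-1})$, and likewise for $G$, so the first line of \eqref{shape} is preserved. Composing the second line with $F^{-1}$ shows that it is preserved as well, with the same $c_i$.

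The construction used only \eqref{shape}, the relations $\Re c_i\geq0$ and $|U|=|u|^{-k}$, and Proposition~\ref{truncation}. It therefore applies again, and $\DD$ is now the union of the $\DD_j$ with $j$ odd. We obtain a map $\Psi$ which is asymptotic to $\hat\Phi$, is injective on $\DD$, and satisfies $\Psi\circ F^{-1}=G^{-1}\circ\Psi$ on $\DD'$. As before, $F(\DD)\subset\DD'$ for small $r$. Evaluating the last identity at $F(z)$ gives $\Psi\circ F=G\circ\Psi$ on $\DD$. Taking the smaller of the two values of $r$, and of $\rho$, completes the proof.
\end{proof}

\end{document}
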